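\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,url,enumitem}
\usepackage[hmargin=1.1in,vmargin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\parag}[1]{\vspace{2mm}

\noindent{\bf #1} }
\newcommand{\R}{\mathcal{R}}
\newcommand{\RG}{\mathcal{R}_G}
\setlist{noitemsep}

\title{A counting approach to $\R(K_6-e,K_4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
James, Kahan, and Rauer proved that $\R(K_6-e,K_4)=30$ by computing six cases.
We replace part of their proof with a count of triangles, but we do not obtain an independent proof of the equality.
Without a computer search, we show that $30\le \R(K_6-e,K_4)\le 32$, and that a counterexample on 30 vertices has a vertex of one of a few specified types.
We also show that the equality follows from only two of the six computations.
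\end{abstract}

\section{Introduction}

The Ramsey number $\R(G_1,G_2)$ is the least $n$ for which every red--blue coloring of the edges of $K_n$ has a red $G_1$ or a blue $G_2$.
Even for graphs with five or six vertices, most of the known exact values rest on long computer searches.
It is natural to ask how much of such a search can be replaced by an argument that a reader can check.

We consider this question for $\R(J_6,K_4)$, where $J_k=K_k-e$.
The lower bound 30 is due to Boza \cite{Boza}.
Lidick\'y and Pfender \cite{LP} obtained the upper bound 32 from a large semidefinite program.
James, Kahan, and Rauer \cite{JKR} then showed that the value is 30.
Their proof has one computation for each of six possible vertex degrees.

\parag{What is and is not proved.}
Our aim was a simpler independent proof of $\R(J_6,K_4)=30$, and we fall short of it.
The following theorem is what we can prove without using \cite{JKR}.
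The notation and the two 13-vertex graphs $\Gamma_1,\Gamma_2$ are defined at the end of this section.

\begin{theorem}\label{th:main}
\begin{enumerate}[label=(\alph*)]
\item $30\le \R(J_6,K_4)\le 32$.
\item Every graph of $\RG(K_4,J_6,30)$ has a vertex of degree $11$ or $12$, or a vertex whose neighborhood is isomorphic to $\Gamma_1$ or $\Gamma_2$.
\end{enumerate}
\end{theorem}

The bounds in (a) are known. The point is that they can be verified by hand from a few published small values.
By (b), a search for a counterexample need not start from vertices of degree 14, 15, or 16, and in degree 13 it needs only two neighborhoods.
We have not carried out such a search.

To reach the exact value, we have to quote two of the six computations of \cite{JKR}.
In our notation they state the following.
\begin{itemize}
\item[(C1)] No graph of $\RG(K_4,J_6)$ has two nonadjacent vertices with exactly 17 non-neighbors each. This is the case $i=17$ of \cite{JKR}.
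\item[(C2)] A graph of $\RG(K_4,J_6)$ with two adjacent vertices of degree 13 has at most 26 vertices. This is the case $i=16$ of \cite{JKR}.
\end{itemize}

\begin{theorem}\label{th:cond}
Statements {\rm(C1)} and {\rm(C2)} imply that $\R(J_6,K_4)=30$.
\end{theorem}

This removes four cases of \cite{JKR}, including the one with over seven billion gluings, together with the vertex extension algorithm.
The remaining computations are still substantial: (C2) took about a month.

Our main tools are two subgraph counting identities of McKay and Radziszowski \cite{MR}.
The first is equivalent to Goodman's formula \cite{Goodman}. It was applied to closely related numbers by Goedgebeur and Van Overberghe \cite{GV} and by Angeltveit \cite{Ang}.
The second identity counts triangles among non-neighbors, and it does most of the work here.
We also use the edge count of Graver and Yackel \cite{GY} for triangle-free graphs.
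The graphs of $\RG(K_3,J_6)$ were enumerated by Radziszowski \cite{Rad}, but we prove directly what we need about them.

Section \ref{sec:main} proves Theorem \ref{th:main} from two lemmas and a construction, which appear in Sections \ref{sec:M}--\ref{sec:lower}.
Section \ref{sec:cond} proves Theorem \ref{th:cond}.

\parag{Notation.}
Let $\RG(K_s,J_t)$ be the set of $K_s$-free graphs in which every $t$ vertices span at least two edges.
Let $\RG(K_s,J_t,n)$ consist of those with $n$ vertices.
Thus $\R(J_6,K_4)$ is the least $n$ for which $\RG(K_4,J_6,n)$ is empty.
Our graphs are the complements of the graphs called $F$ in \cite{JKR}.

We write $e(X)$ and $t(X)$ for the numbers of edges and triangles of a graph $X$.
For a vertex $v$, let $d_v$ be its degree, and let $N(v)$ and $M(v)$ be the subgraphs induced by its neighbors and by its non-neighbors. Neither contains $v$.
For an edge $uv$, let $\lambda_{uv}$ be the number of common neighbors of $u$ and $v$.
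This is also the degree of $u$ in $N(v)$.

A family $\mathcal S$ of subsets of $\{1,\dots,5\}$ defines a graph with vertex set $\{u,1,\dots,5\}\cup\mathcal S$.
The vertex $u$ is joined to $1,\dots,5$, each set is joined to its elements, and two sets are joined when they are disjoint.
The graphs $\Gamma_1$ and $\Gamma_2$ are defined by
\[
\mathcal S_1=\{12,34,15,24,35,125,345\},\qquad \mathcal S_2=\{12,34,35,45,123,124,125\}.
\]

\parag{Quoted values.}
We use $\R(K_4,J_4)=11$ \cite{CH}, $\R(K_3,J_5)=11$ \cite{Clancy}, and $\R(K_4,J_5)=19$ \cite{EHM}.
We also use that a graph of $\RG(K_3,J_5)$ with $7,8,9,10$ vertices has at least $6,8,12,15$ edges, respectively \cite[Table 2]{GR}.

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

The lower bound is proved in Section \ref{sec:lower}.
For the other claims, let $G\in\RG(K_4,J_6,n)$.

\parag{Vertex degrees.}
For every vertex $v$ we have $N(v)\in\RG(K_3,J_6)$ and $M(v)\in\RG(K_4,J_5)$.
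In particular, $|M(v)|\le 18$.
Let $u$ be a vertex of $N(v)$.
Its neighbors in $N(v)$ are independent, so there are at most five of them.
Its non-neighbors in $N(v)$ induce a graph of $\RG(K_3,J_5)$, so there are at most ten of them.
Hence
\begin{equation}\label{eq:deg}
d_v-11\le\lambda_{uv}\le 5 \qquad\text{and}\qquad n-19\le d_v\le 16 .
\end{equation}

\parag{Two identities.}
The following are special cases of the identities in \cite{MR}. We include the short proofs.

An edge $ab$ lies in $M(v)$ for exactly $n-d_a-d_b+\lambda_{ab}$ vertices $v$.
Summing over the edges gives
\begin{equation}\label{eq:edges}
\sum_v e(M(v))=\sum_v\Big(d_v\big(\tfrac n2-d_v\big)+e(N(v))\Big).
\end{equation}

No vertex is adjacent to all three vertices of a triangle $abc$.
By inclusion--exclusion, this triangle lies in $M(v)$ for exactly
$n-d_a-d_b-d_c+\lambda_{ab}+\lambda_{ac}+\lambda_{bc}$ vertices $v$.
Each edge $uv$ is in $\lambda_{uv}$ triangles, and each vertex $v$ is in $\frac12\sum_{u\in N(v)}\lambda_{uv}$ triangles.
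Summing over the triangles therefore gives
\begin{equation}\label{eq:tri}
\sum_v t(M(v))=\sum_v f(v),\qquad\text{where}\quad
f(v)=\frac12\sum_{u\in N(v)}\lambda_{uv}\Big(\lambda_{uv}+\frac n3-d_v\Big).
\end{equation}

\parag{Two lemmas.}
The first lemma bounds the left side of \eqref{eq:tri} from below. It is proved in Section \ref{sec:M}.

\begin{lemma}\label{le:M}
Every $M\in\RG(K_4,J_5,m)$ with $14\le m\le18$ satisfies the following bounds.
\[
\begin{array}{r|ccccc}
m&14&15&16&17&18\\ \hline
t(M)\ge&56/3&25&32&85/2&60\\
3t(M)-2e(M)\ge&-28&-15&0&&
\end{array}
\]
\end{lemma}

The second lemma bounds the right side from above. It is proved in Section \ref{sec:N}.

\begin{lemma}\label{le:N}
Let $N\in\RG(K_3,J_6,d)$, and let $n_i$ be the number of its vertices of degree $i$.
\begin{enumerate}[label=(\alph*)]
\item If $d=13$, then $e(N)\le28$. Moreover, either $8n_5-5n_3-7n_2\le25$, or $N$ is isomorphic to $\Gamma_1$ or $\Gamma_2$. In the latter case $n_5=4$ and $n_4=9$.
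\item If $d=14$, then $n_5\le8$ or $n_5\le\min\{10,n_3+6\}$.
\end{enumerate}
\end{lemma}

Below, $n_i$ always refers to $N(v)$. By \eqref{eq:deg}, it vanishes unless $d_v-11\le i\le5$.

\parag{The case of 32 vertices.}
Let $n=32$, so that $13\le d_v\le16$ and $|M(v)|=31-d_v$.
We show that $f(v)<t(M(v))$ for every $v$, which contradicts \eqref{eq:tri}.
\begin{itemize}[topsep=2pt]
\item If $d_v=13$, then $3f(v)=130+10n_5-7n_3-11n_2$. By Lemma \ref{le:N}(a),
\[ 10n_5-7n_3-11n_2\le\tfrac54(8n_5-5n_3-7n_2)\le40. \]
Thus $f(v)\le170/3<60\le t(M(v))$.
\item If $d_v=14$, then $6f(v)=112+17n_5-11n_3$. In the two cases of Lemma \ref{le:N}(b), this is at most 248 and at most 238. Thus $f(v)<85/2\le t(M(v))$.
\item If $d_v=15$, then each neighbor contributes at most $5/3$ to $f(v)$. Thus $f(v)\le25<32\le t(M(v))$.
\item If $d_v=16$, then $f(v)<0$.
\end{itemize}
This completes the proof of part (a).

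\parag{The case of 30 vertices.}
Let $n=30$.
Subtracting twice \eqref{eq:edges} from three times \eqref{eq:tri} gives
\begin{equation}\label{eq:comb}
\sum_v\Big(3t(M(v))-2e(M(v))+p(v)\Big)=0,
\end{equation}
where
\[
p(v)=2d_v(15-d_v)+\frac12\sum_{u\in N(v)}\lambda_{uv}(3d_v-28-3\lambda_{uv}).
\]
Suppose that part (b) fails for $G$.
Then $13\le d_v\le16$ for every $v$, and no neighborhood is $\Gamma_1$ or $\Gamma_2$.
We show that every summand of \eqref{eq:comb} is positive, using Lemma \ref{le:M} with $m=29-d_v$.
\begin{itemize}[topsep=2pt]
\item If $d_v=13$, then $p(v)=26-8n_5+5n_3+7n_2\ge1$ by Lemma \ref{le:N}(a). The summand is at least 1.
\item If $d_v=14$, then $p(v)=84-\frac{13}2n_5+\frac72n_3\ge19$, since $n_5\le10$. The summand is at least $19-15$.
\item If $d_v=15$, then $p(v)=10n_4+5n_5\ge75$. The summand is at least $75-28$.
\item If $d_v=16$, then $p(v)=168$, while $2e(M(v))\le13\cdot12=156$.
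\end{itemize}
This contradicts \eqref{eq:comb} and proves part (b). \qed

\section{Triangles Among Non-Neighbors}\label{sec:M}

In this section we prove Lemma \ref{le:M}.

\parag{An edge bound.}
Let $H$ be a graph on $q$ vertices with no $J_4$ and no independent set of size four.
We claim that
\begin{equation}\label{eq:H}
e(H)\le\lfloor q(q+3)/6\rfloor .
\end{equation}
Suppose first that $H$ is triangle-free.
Then its degrees are at most three, so $e(H)\le 3q/2$, which suffices for $q\ge6$.
Mantel's bound $q^2/4$ suffices for $q\le6$.
Now suppose that $H$ has a triangle.
Every other vertex has at most one neighbor in it.
Deleting the triangle and using induction gives $e(H)\le3+(q-3)+(q-3)q/6=q(q+3)/6$.

\parag{Counting triples.}
Let $M\in\RG(K_4,J_5,m)$.
For $w\in M$, let $q_w$ be the number of non-neighbors of $w$ in $M$, and let $h_w$ be the number of nonadjacent pairs among them.
These non-neighbors induce a graph of $\RG(K_4,J_4)$.
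Applying \eqref{eq:H} to its complement gives $h_w\le\lfloor q_w(q_w+3)/6\rfloor$.

The number of independent triples of $M$ is $\frac13\sum_w h_w$.
As in Goodman's formula, the number of triples that span one or two edges is $\frac12\sum_w q_w(m-1-q_w)$.
All other triples are triangles.
Hence $3t(M)\ge\sum_w g_m(q_w)$, where
\[
g_m(q)=\binom{m-1}{2}-\frac32\,q(m-1-q)-\Big\lfloor\frac{q(q+3)}6\Big\rfloor .
\]
The function $g_m$ is convex on the integers.
Indeed, the middle term contributes 3 to each second difference, and the floor has second differences less than $7/3$.
The relevant values are as follows.
\[
\begin{array}{c|ccccc}
q&6&7&8&9&10\\ \hline
g_{14}(q)&6&4&4&6&12\\
g_{15}(q)&10&6.5&5&5.5&10\\
g_{16}(q)&15&10&7&6&9\\
g_{17}(q)&21&14.5&10&7.5&9\\
g_{18}(q)&28&20&14&10&10
\end{array}
\]
By convexity, the minima over all integers are $4,5,6,7.5,10$.
Multiplying by $m/3$ gives the bounds on $t(M)$.

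Finally, $2e(M)=\sum_w(m-1-q_w)$.
For $m=14,15,16$, the table shows that the convex function $g_m(q)-(m-1-q)$ has minimum $-2,-1,0$, respectively.
Multiplying by $m$ gives the bounds on $3t(M)-2e(M)$. \qed

\section{Large Neighborhoods}\label{sec:N}

In this section we prove Lemma \ref{le:N}.
All degrees are taken in $N$. As in \eqref{eq:deg}, they lie between $d-11$ and 5.

Part (b) follows from part (a).
Let $d=14$ and let $\delta\ge3$ be the minimum degree.
Deleting a vertex of degree $\delta$ shows that $e(N)\le28+\delta$, which rules out $\delta=5$.
If $\delta=4$, then $e(N)\le32$, so $n_5\le8$.
If $\delta=3$, then $e(N)\le31$, so $n_5\le n_3+6$. Together with $n_3+n_5\le14$, this gives $n_5\le10$.

From now on $d=13$. We write $e=e(N)$, so that
\begin{equation}\label{eq:sum}
2e=52+n_5-n_3-2n_2 .
\end{equation}

\parag{At most 26 edges.}
The non-neighbors of a vertex $u$ induce a graph of $\RG(K_3,J_5)$ with $12-\deg u$ vertices and $e-\sum_{x\sim u}\deg x$ edges.
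Summing over $u$ and using the quoted edge bounds, we get
\[
13e-\sum_x(\deg x)^2\ge 6n_5+8n_4+12n_3+15n_2 .
\]
By \eqref{eq:sum} and $n_4=13-n_5-n_3-n_2$, this simplifies to $n_5+7n_3+16n_2\le52$.
If $e\le26$, then also $n_5-n_3-2n_2\le0$.
Adding $1/2$ times the first of these inequalities to $15/2$ times the second gives
\[ 8n_5-5n_3-7n_2\le26-n_3. \]
The left side can equal 26 only if $n_3=0$, $n_5=2n_2$, and $18n_2=52$, which is impossible.
So part (a) holds when $e\le26$.

\parag{At least 27 edges.}
We show that one of the following holds:
\begin{itemize}[topsep=2pt]
\item $e=27$, $n_2=0$, and $n_3\le3$. Then $8n_5-5n_3=16+3n_3\le25$ by \eqref{eq:sum}.
\item $e=28$, all degrees are at least four, and $N$ is $\Gamma_1$ or $\Gamma_2$. Then $n_5=4$ by \eqref{eq:sum}.
\end{itemize}

Since $e>26$, some vertex $u$ has degree five.
Call its neighbors $1,\dots,5$ the \emph{points}, and let $A$ be the graph on the other seven vertices.
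Every five vertices of $A$ span at least two edges, as we see by adding $u$ to them.
The \emph{trace} $S(x)$ of $x\in A$ is the set of points adjacent to $x$.
The points are independent, so every trace has at least two elements.
Adjacent vertices have disjoint traces, and
\[ e=5+\sum_{x\in A}|S(x)|+e(A). \]
We call $x$ \emph{small} if $|S(x)|=2$, and \emph{large} otherwise.

Small vertices have distinct traces.
Indeed, suppose that $x$ and $x'$ both have trace $12$.
Then $\{x,x',3,4,5\}$ is independent, so every other $z\in A$ has two neighbors in this set.
If $S(z)$ meets $\{1,2\}$, then $z$ is adjacent to neither $x$ nor $x'$. Otherwise $S(z)\subseteq\{3,4,5\}$.
Either way, $S(z)$ contains two of the points $3,4,5$.
These five traces pairwise intersect, so we get five independent vertices in $A$, a contradiction.

Thus the small vertices span a subgraph $P$ of the Petersen graph, viewed as the disjointness graph of the pairs of points.
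That graph is cubic of girth five, so three of its vertices meet at least 7 of its 15 edges, and four of its vertices meet at least 9.
Hence $e(P)\le8$ if $|P|=7$, and $e(P)\le6$ if $|P|=6$.
We also note three facts.
\begin{enumerate}[label=(\roman*),topsep=2pt]
\item Large vertices are pairwise nonadjacent, and each has at most one neighbor in $A$. If it has one, then the two traces have sizes three and two and are complementary. In particular, $A$ has no cycle shorter than five.
\item The traces of a three-vertex path in the Petersen graph cover all five points, exactly one of them twice.
\item Two nonadjacent vertices of $A$ have at most three common non-neighbors in $A$, and if there are three, then they induce a path. Indeed, any three common non-neighbors span at least two edges, so four of them would span a 4-cycle.
\end{enumerate}

\parag{No large vertex.}
Here $e=19+e(P)$, so $e=27$ and $P$ is the Petersen graph with a three-vertex path deleted.
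By (ii), one point has degree three and the others have degree four.
Each vertex of $P$ lost at most one of its three Petersen neighbors, so it has degree at least four in $N$.
Thus $n_2=0$ and $n_3=1$.

\parag{At least two large vertices.}
Let $y,y'$ be large.
By (i) and (iii), they have distinct neighbors $x,x'$ in $A$, and the remaining three vertices induce a path $abc$.
The set $\{y,y',a,c\}$ is independent, so each of $x,x'$ is adjacent to $a$ or $c$.
As $A$ has no short cycles, each has only one neighbor on the path.
We may assume that $x\sim a$. Then $x,x',a,b$ are small by (i).

Suppose that $x'\sim c$.
Then $c$ is small, and the only undecided pair is $xx'$.
If it is not an edge, then $e=27$.
If it is an edge, then $e=28$, and we can label the points so that $x,x',a,c$ have traces $12,34,35,15$.
Then $b,y,y'$ have traces $24,345,125$, and $N$ is $\Gamma_1$.

Suppose instead that $x'\sim a$.
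Then $x\not\sim x'$, and $b$ is the only neighbor of $c$ in $A$.
If $c$ is small, then $e=27$.
Otherwise $|S(c)|=3$ and $e=28$.
Taking $S(a)=12$, the traces of $x,x',b$ are $34,35,45$ in some order, and $N$ is $\Gamma_2$.

In all of these cases, the traces of each of $\{x,y\}$, $\{x',y'\}$, and $\{a,b,c\}$ cover the points.
So every point has degree at least four.
The same holds for the vertices of $A$, except that $c$ has degree three when it is small and $x'\sim a$. In that case $e=27$.

\parag{Exactly one large vertex.}
Let $y$ be the large vertex, so that $|P|=6$.

Suppose that $y$ has a neighbor $x$ in $A$.
Then $e=21+e(P)$, so $e=27$ and $e(P)=6$.
Thus $P$ is a hexagon, or a pentagon with a pendant vertex.
In both cases it has a three-vertex path that avoids $x$.
The traces of this path cover the points, and so do those of $\{x,y\}$.
The two remaining traces cover at least three points.
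So all points have degree at least three, and at most two have degree exactly three.
In $A$, only a pendant vertex of $P$ can have degree below four, and its degree is at least three.
Thus $n_2=0$ and $n_3\le3$.

Finally, suppose that $y$ has no neighbor in $A$.
By (iii), every vertex of $P$ has at least two neighbors in $P$, so $P$ is a hexagon and $e=23+|S(y)|$.
The vertices of $P$ have degree four.
The hexagon splits into two three-vertex paths, so every point has degree at least three, and the points of $S(y)$ have degree at least four.

If $|S(y)|=4$, then $e=27$, $n_2=0$, and $n_3\le1$.
If $|S(y)|=5$, then $e=28$ and all degrees are at least four, so $n_5=4$.
Hence some point $i$ has degree five, and we repeat the analysis with $i$ in place of $u$.
The new traces of the other four points all contain $u$ and $y$, so at most one of these points is small.
This puts us in the case of at least two large vertices, where $e=28$ forces $N$ to be $\Gamma_1$ or $\Gamma_2$. \qed

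\section{The Lower Bound}\label{sec:lower}

The bound $\R(J_6,K_4)\ge30$ is due to Boza \cite{Boza}, and we only supply a verification by hand.
We have not seen Boza's graph, which may be the one below.
To our recollection, the graph below is also a color class of Kalbfleisch's coloring for $\R(K_3,K_3,K_4)\ge30$ \cite{Kal}.

Join two elements of $\mathbb Z_{29}$ when their difference lies in $\pm\{1,2,4,5,10,12\}$.
Translations and multiplication by 12 are automorphisms, so every edge is equivalent to one of the following three.
\[
\begin{array}{c|l|l}
\text{edge}&\text{common neighbors}&\text{common non-neighbors}\\ \hline
\{0,1\}&2,5,25,28&\{7,8,9\},\ \{14,15,16\},\ \{21,22,23\}\\
\{0,2\}&1,4,12,19,27&\{9,11,13\},\ \{15,16,20\},\ \{18,22,23\},\ \{8\}\\
\{0,4\}&2,5,28&\{11,13,15\},\ \{18,20,22\},\ \{7,26\}
\end{array}
\]
In each row the common neighbors are independent, so the graph has no $K_4$.

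The sets in the last column are cliques.
In the second row, the listed vertices not adjacent to 8 form the two cliques $\{11,15,16\}$ and $\{22,23\}$.
So in no row do the common non-neighbors contain four independent vertices.
Hence no six vertices span exactly one edge.

Among any six residues, two are at cyclic distance at most four.
If the six are independent, then this distance is three, and we may assume that the two are 0 and 3.
Their common non-neighbors split into the triangles $\{6,18,23\}$, $\{9,11,21\}$, and $\{14,16,26\}$.
So there is no independent set of size six, and the graph belongs to $\RG(K_4,J_6,29)$. \qed

\section{Closing the Gap with Two Computations}\label{sec:cond}

In this section we prove Theorem \ref{th:cond}.
This is the only place where results of \cite{JKR} are used.
Assume (C1) and (C2), and suppose that $G\in\RG(K_4,J_6,30)$.
By \eqref{eq:deg}, all degrees lie between 11 and 16.

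\parag{Few vertices of degree 11 or 12.}
Suppose that two such vertices $a,b$ are nonadjacent.
Each has 17 or 18 non-neighbors, and they share at most ten, since $\R(K_4,J_4)=11$.
If $a$ has 18 non-neighbors, delete one that is adjacent to $b$, and then do the same with $a$ and $b$ exchanged.
The resulting graph contradicts (C1).
So the vertices of degree 11 or 12 form a clique, and there are at most three of them.

\parag{Few vertices of degree 13 or 14.}
Suppose that two such vertices $a,b$ are adjacent.
They have at most five common neighbors.
If $d_a=14$, delete a neighbor of $a$ that is neither $b$ nor adjacent to $b$, and then do the same with $a$ and $b$ exchanged.
At least 28 vertices remain, which contradicts (C2).
So the vertices of degree 13 or 14 are independent, and there are at most five of them.

\parag{The count.}
Since $0\le\lambda_{uv}\le5$, we have $f(v)\le\frac52d_v(15-d_v)$ when $d_v\le15$.
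When $d_v=16$, we have $f(v)=-40$.
Lemma \ref{le:M} now gives the following bounds.
\[
\begin{array}{r|cccccc}
d_v&11&12&13&14&15&16\\ \hline
t(M(v))-f(v)\ge&-50&-95/2&-33&-10&56/3&40
\end{array}
\]
At least 22 vertices have degree 15 or 16, so
\[
\sum_v\big(t(M(v))-f(v)\big)\ge22\cdot\frac{56}3-3\cdot50-5\cdot33>0 .
\]
This contradicts \eqref{eq:tri}.
Together with Section \ref{sec:lower}, it shows that $\R(J_6,K_4)=30$. \qed

\end{document}
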